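# A one-page proof of the stability of martingale couplings on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Jourdain, Margheriti and Pammer proved that a martingale coupling on ℝ can be approximated, in adapted Wasserstein distance, by martingale couplings with any prescribed convergent marginals in convex order. We give a short proof of the full theorem. We lower each conditional put function by an explicit constant, take the maximum with the new intrinsic value, and apply Strassen's theorem once. The same proof covers supermartingale couplings. A variant gives a square-root modulus of continuity, with optimal exponent.

## 1. Introduction

Let $\mathcal P_r$, $r\ge1$, be the set of laws on $\mathbb R$ with finite $r$-th moment. Write $W_r$ for the Wasserstein distance, $\le_c$ for the convex order, and $\Pi(\mu,\nu)$ for the set of couplings. A coupling $\pi(dx,dy)=\mu(dx)\pi_x(dy)\in\Pi(\mu,\nu)$ is a *martingale coupling*, written $\pi\in\Pi_M(\mu,\nu)$, if $\pi_x$ has mean $x$ for $\mu$-a.e. $x$. The adapted Wasserstein distance between couplings with first marginals $\mu,\mu'$ is given by
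$$
\mathcal{AW}_r^r(\pi,\pi')=\inf_{\chi\in\Pi(\mu,\mu')}\int\Big(|x-x'|^r+W_r^r(\pi_x,\pi'_{x'})\Big)\,\chi(dx,dx').
$$

**Theorem 1** (Beiglböck, Jourdain, Margheriti and Pammer [2, Theorem 2.6]). *Let $r\ge1$. Let $\mu_k,\nu_k\in\mathcal P_r$ satisfy $\mu_k\le_c\nu_k$ and converge in $W_r$ to $\mu$ and $\nu$. For every $\pi\in\Pi_M(\mu,\nu)$ there are $\pi^k\in\Pi_M(\mu_k,\nu_k)$ with $\mathcal{AW}_r(\pi^k,\pi)\to0$.*

### Previous work

Backhoff-Veraguas and Pammer [1] and Wiesel [14] proved that the value of martingale optimal transport on the line is continuous in the marginals. Theorem 1 is stronger. Both statements fail in higher dimensions, as shown by Brückerhoff and Juillet [3].

The proof in [2] first develops approximation, restriction and addition results for $\mathcal{AW}_r$, and reduces to irreducible pairs of marginals. It then truncates, contracts and localises the kernels, and repairs their barycentres with reserved mass. It concludes with a martingale transport inequality of Jourdain and Margheriti [8].

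Jourdain and Pammer [9] extended the theorem to couplings with an extra information variable. Deng, Guo and Norgilas [5] extended it to supermartingales, again using irreducible decomposition, localisation and barycentre repair. In $\mathbb R^d$, Ercan [6, Theorem 1.10] and Mattesini and Wiesel [11] prove approximation results under additional assumptions. These include the existence of a martingale coupling that dominates a positive multiple of the product of its marginals, so their results do not contain Theorem 1. I know of no earlier proof of the full theorem that avoids the machinery of [2].

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It treats all pairs of marginals and all $r\ge1$ at once. It needs no irreducible decomposition, no barycentre repair, no transport inequality, and nothing about $\mathcal{AW}_r$ beyond its definition. Its only inputs are the textbook facts in Section 2. Section 4 shows that it also applies in the settings of [5] and [9].

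Potential functions are a classical tool for the convex order; see Chacon and Walsh [4]. From [2] I keep the plan of first reaching a law below $\nu_k$ in convex order and then adding one more martingale step. The new ingredients are Lemma 3 and formula (1), which produce that law directly, and the observation that *any* final martingale step will do.

A second result is proved in Section 5 and is not needed for Theorem 1. On $\mathbb R^2$ we use the metric $|x-x'|+|y-y'|$.

**Theorem 2.** *Let $\mu\le_c\nu$ and $\mu'\le_c\nu'$ be in $\mathcal P_1$, and put $\Delta=W_1(\mu,\mu')+W_1(\nu,\nu')$. For every $\pi\in\Pi_M(\mu,\nu)$ there is $\pi'\in\Pi_M(\mu',\nu')$ such that, for all $R>0$,*
$$
W_1(\pi,\pi')\le\Delta+8\sqrt{R\Delta}+\int(|y|-R)^+\,(\nu+\nu')(dy).
$$
*If $\mu'=\mu$, or if $\mu'$ has no atoms, the same holds with $\mathcal{AW}_1$ in place of $W_1$. The exponent $1/2$ is optimal, even for laws on a fixed compact interval.*

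Earlier quantitative results concern the left-curtain coupling (Juillet [10]), costs with extra regularity (Guo and Obłój [7]), or marginals satisfying a uniform density condition [11]. In the last case the exponent for bounded supports is also $1/2$. To my knowledge, Theorem 2 is new.

## 2. Standard facts

For a law $p$ on $\mathbb R$, let $F_p$ be its distribution function and $F_p^{-1}$ its quantile function. Its *put function* is
$$
P_p(t)=\int(t-y)^+\,p(dy)=\int_{-\infty}^tF_p(s)\,ds .
$$
For $p,q\in\mathcal P_1$ we have $\|P_p-P_q\|_\infty\le W_1(p,q)$, because $y\mapsto(t-y)^+$ is 1-Lipschitz.

**(A)** The put functions of the laws in $\mathcal P_1$ with mean $x$ are exactly the convex functions $w$ such that $w(t)-(t-x)^+$ is nonnegative and tends to $0$ at $\pm\infty$. The distribution function of the law is the right derivative of $w$.

**(B)** If $p_k,p\in\mathcal P_1$ and $P_{p_k}\to P_p$ on $\mathbb Q$, then $p_k\to p$ weakly, and hence $F_{p_k}^{-1}\to F_p^{-1}$ a.e. Indeed, the slope of any put function $P_q$ between $s<t$ lies between $F_q(s)$ and $F_q(t)$.

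**(C)** (Strassen [13]; see also [12, Section 3.A].) For $p,q\in\mathcal P_1$ with equal means, $p\le_cq$ if and only if $P_p\le P_q$. In that case $q=pM:=\int M_y\,p(dy)$ for some *martingale kernel* $M$, meaning that $M_y$ has mean $y$ for every $y$.

**(D)** (Riesz–Scheffé.) If $Z_k\to Z$ a.s. and $\mathbb E|Z_k|^r\to\mathbb E|Z|^r<\infty$, then $Z_k\to Z$ in $L^r$.

A *random law* $p$ is a probability kernel from a probability space $\Omega$ to $\mathbb R$. Its *mean* is the random variable $\int y\,p(dy)$. Its *average* $\mathbb Ep$ is the law $A\mapsto\mathbb E[p(A)]$. By Fubini's theorem, $P_{\mathbb Ep}=\mathbb EP_p$.

## 3. Proof of Theorem 1

**Lemma 3.** *Let $g\ge0$ be a random continuous function on a compact metric space $T$, and suppose that $D(t)=\mathbb Eg(t)$ is finite and continuous. Let $D_k\ge0$ be continuous functions converging uniformly to $D$. Then there are random variables $c_k\ge0$ such that $c_k\to0$ a.s. and*
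$$
\mathbb E\,(g(t)-c_k)^+\le D_k(t)\qquad\text{for all }t\text{ and }k.
$$

*Proof.* With $\sup\emptyset=0$, set
$$
c_k=\sup_{t:\,D(t)>0}\ g(t)\Big(1-\frac{D_k(t)}{D(t)}\Big)^+ .
$$
By continuity the supremum can be taken over a fixed countable set, so $c_k$ is measurable. Where $D>0$ we have $(g-c_k)^+\le gD_k/D$. Where $D=0$ we use $(g-c_k)^+\le g$. Taking expectations gives the inequality.

Almost surely, $g$ vanishes on a countable dense subset of $\{D=0\}$, and hence on all of $\{D=0\}$. Fix such an outcome and $\varepsilon>0$. The set $\{g\ge\varepsilon\}$ is then a compact subset of $\{D>0\}$, so $D_k/D\to1$ uniformly on it. Since $g$ is bounded, $\limsup_kc_k\le\varepsilon$. ∎

*Proof of Theorem 1.* On $\Omega=(0,1)$ with Lebesgue measure, let $X_k=F_{\mu_k}^{-1}$ and $X=F_\mu^{-1}$. Then $X_k\to X$ a.s. and in $L^r$. The random law $p=\pi_X$ has mean $X$ and average $\nu$.

**Step 1: lower the put function.** Define
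$$
g(t)=P_p(t)-(t-X)^+,\qquad D=\mathbb Eg=P_\nu-P_\mu,\qquad D_k=P_{\nu_k}-P_{\mu_k}.
$$
These functions are nonnegative and extend continuously by $0$ to $T=[-\infty,\infty]$. Also $D_k\to D$ uniformly. Take $c_k$ from Lemma 3 and put $e_k=c_k+|X_k-X|$, so that $e_k\to0$ a.s. Define the random convex function
$$
w_k(t)=\max\big\{(t-X_k)^+,\ P_p(t)-e_k\big\}.\tag{1}
$$
Since $(t-X)^+-|X_k-X|\le(t-X_k)^+$, we have
$$
(t-X_k)^+\le w_k(t)\le(t-X_k)^++(g(t)-c_k)^+.\tag{2}
$$
By (A), $w_k$ is the put function of a random law $q_k$ with mean $X_k$. Taking expectations in (2) gives
$$
P_{\mu_k}\le P_{\mathbb Eq_k}\le P_{\mu_k}+D_k=P_{\nu_k}.
$$
Thus $\mathbb Eq_k$ lies in $\mathcal P_1$, has the same mean as $\nu_k$, and satisfies $\mathbb Eq_k\le_c\nu_k$.

**Step 2: apply Strassen's theorem.** By (C), choose any martingale kernel $M^k$ with $(\mathbb Eq_k)M^k=\nu_k$. The random law $p_k=q_kM^k$ has mean $X_k$ and average $\nu_k$. Jensen's inequality gives $P_{p_k}\ge w_k\ge P_p-e_k$. Using $|z|=z+2(-z)^+$ and dominated convergence, we get for every $t$
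$$
\mathbb E\,|P_{p_k}(t)-P_p(t)|\le P_{\nu_k}(t)-P_\nu(t)+2\,\mathbb E\min\{e_k,P_p(t)\}\longrightarrow0.\tag{3}
$$

**Step 3: condition on $X_k$.** Set $\pi^k=\mathbb E[\delta_{X_k}\otimes p_k]$. Its marginals are $\mu_k$ and $\nu_k$. Its kernel $\bar p_k:=\pi^k_{X_k}=\mathbb E[p_k\mid X_k]$ has mean $X_k$. Hence $\pi^k\in\Pi_M(\mu_k,\nu_k)$.

For every $f\in L^1(\mu)$,
$$
\mathbb E[f(X)\mid X_k]\to f(X)\quad\text{in }L^1.
$$
Indeed, for bounded continuous $f$ the error is at most $2\,\mathbb E|f(X_k)-f(X)|\to0$. The general case follows by density, because conditional expectation is an $L^1$ contraction. Taking $f(x)=P_{\pi_x}(t)$ and using (3), we obtain for every $t$
$$
P_{\bar p_k}(t)=\mathbb E[P_{p_k}(t)\mid X_k]\longrightarrow P_p(t)\quad\text{in }L^1.\tag{4}
$$

**Step 4: conclude.** Every subsequence has a further subsequence along which the convergence in (4) holds a.s. for all rational $t$. Along it, (B) gives
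$$
Y_k(\omega,u):=F^{-1}_{\bar p_k(\omega)}(u)\longrightarrow Y(\omega,u):=F^{-1}_{p(\omega)}(u)\quad\text{a.e. on }\Omega\times(0,1).
$$
The laws of $Y_k$ and $Y$ are $\nu_k$ and $\nu$, so $\mathbb E|Y_k|^r\to\mathbb E|Y|^r$. By (D), $Y_k\to Y$ in $L^r$. Taking for $\chi$ the law of $(X_k,X)$, we find along this subsequence
$$
\mathcal{AW}_r^r(\pi^k,\pi)\le\mathbb E|X_k-X|^r+\mathbb E\,W_r^r(\bar p_k,p)\le\mathbb E|X_k-X|^r+\mathbb E|Y_k-Y|^r\longrightarrow0.
$$
The first subsequence was arbitrary, so the whole sequence converges. ∎

*Remark.* The right derivative of (1) equals $0$, then $F_p$, then $1$, on three consecutive intervals, some of which may be empty. So $q_k$ is the image of $p$ under a map $y\mapsto\min\{\max\{y,a\},b\}$. The construction clips the two tails of each conditional law, and Lemma 3 says how much to clip.

## 4. Two known extensions, by the same proof

**Supermartingale couplings** [5, Theorem 2.1]. Assume only $P_{\mu_k}\le P_{\nu_k}$, which is the decreasing convex order, and that $\pi_x$ has mean at most $x$. Then the conclusion of Theorem 1 holds with couplings $\pi^k\in\Pi(\mu_k,\nu_k)$ whose kernels $\pi^k_x$ have mean at most $x$.

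To see this, replace (A) and (C) by their standard one-sided versions.

- The put functions of the laws in $\mathcal P_1$ with mean at most $x$ are exactly the convex $w$ such that $w(t)-(t-x)^+$ is nonnegative, bounded, and tends to $0$ at $-\infty$. The limit of this difference at $+\infty$ is $x$ minus the mean.
- For $p,q\in\mathcal P_1$, we have $P_p\le P_q$ if and only if $q=pM$ for a kernel such that each $M_y$ has mean at most $y$ (see [13] and [12, Section 4.A]).

The functions $g,D,D_k$ still extend continuously to $[-\infty,\infty]$, with $D=\mathbb Eg$ there, so Lemma 3 applies. Jensen's inequality in Step 2 remains valid because $y\mapsto(t-y)^+$ is convex and nonincreasing. The laws $q_k,p_k,\bar p_k$ now have mean at most $X_k$. The rest of the proof is unchanged.

**An information variable** (the setting of [9]). In addition to the hypotheses of Theorem 1 on the marginals, let $S$ be a Polish space. Let $\bar\mu_k\to\bar\mu$ weakly on $\mathbb R\times S$, with first marginals $\mu_k$ and $\mu$. Let $\pi_{x,z}$ be a kernel with mean $x$ and $\int\pi_{x,z}\,d\bar\mu=\nu$.

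By Skorokhod's representation theorem, choose $(X_k,Z_k)\sim\bar\mu_k$ converging a.s. to $(X,Z)\sim\bar\mu$. By (D), $X_k\to X$ in $L^r$. Run the proof with $p=\pi_{X,Z}$, and condition on $(X_k,Z_k)$ in Step 3. This gives kernels $\pi^k_{x,z}$ with mean $x$ such that
$$
\int\pi^k_{x,z}\,d\bar\mu_k=\nu_k\qquad\text{and}\qquad\mathbb E\,W_r^r(\pi^k_{X_k,Z_k},\pi_{X,Z})\to0.
$$

## 5. Proof of Theorem 2

To obtain the optimal exponent, we replace the explicit function (1) by a maximal one, in the spirit of Perron's method for obstacle problems.

Let $X\sim\mu$ and $X'\sim\mu'$ satisfy $\mathbb E|X-X'|=W_1(\mu,\mu')$, and let $p=\pi_X$. Translating $p$ by $X'-X$ gives a random law with mean $X'$ and put function $v(t)=P_p(t+X-X')$. Put functions are 1-Lipschitz, so
$$
|v-P_p|\le|X-X'|,\qquad|\mathbb Ev-P_{\nu'}|\le\Delta.\tag{5}
$$

**Step 1: a maximal element.** Let $\mathcal C$ be the set of random convex functions $w$ such that
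$$
(\,\cdot-X')^+\le w\le v\quad\text{a.s.},\qquad\mathbb Ew\le P_{\nu'}.
$$
This set contains $(\,\cdot-X')^+$ and is closed under limits of increasing sequences. The functional $\Phi(w)=\mathbb E\int w(t)e^{-|t|}\,dt$ is bounded on $\mathcal C$.

Starting from any $w^1\in\mathcal C$, choose $w^{n+1}\ge w^n$ in $\mathcal C$ with
$$
\Phi(w^{n+1})\ge\sup\{\Phi(u):u\in\mathcal C,\ u\ge w^n\}-1/n.
$$
The limit $w\in\mathcal C$ is maximal. Indeed, if $u\in\mathcal C$ and $u\ge w$, then $\Phi(u)\le\Phi(w)$, and so $u=w$ a.s.

**Step 2: the function $H=\mathbb E(v-w)$ is at most $\Delta$.** The function $H$ is continuous. It tends to $0$ at $\pm\infty$, because $0\le H\le\mathbb Ev-P_{\mu'}$ and the right side is a difference of put functions of laws with equal means.

Suppose that $\Delta<\gamma<\max H$. Let $(a,b)$ be a component of $\{H>\gamma\}$. It is bounded, and $H(a)=H(b)=\gamma$. By (5),
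$$
\mathbb Ew\le P_{\nu'}-(\gamma-\Delta)\quad\text{on }[a,b].\tag{6}
$$
Let $\ell$ be the random affine function that agrees with $v-w$ at $a$ and $b$. On $[a,b]$ we have $\ell\ge0$ and $\mathbb E\ell=\gamma$. Define
$$
\tilde w=\max\{w,\,v-\ell\}\ \text{ on }[a,b],\qquad\tilde w=w\ \text{ elsewhere}.
$$
Then $w\le\tilde w\le v$. The function $\tilde w$ is convex on $[a,b]$ and agrees with $w$ at $a$ and $b$. Its one-sided derivatives therefore satisfy $\tilde w'_+(a)\ge w'_+(a)$ and $\tilde w'_-(b)\le w'_-(b)$, so $\tilde w$ is convex on $\mathbb R$.

Put $\lambda=(\gamma-\Delta)/\max H\in(0,1)$. By (6) and $\mathbb E(\tilde w-w)\le H$, the function $(1-\lambda)w+\lambda\tilde w$ belongs to $\mathcal C$. Maximality forces $\tilde w=w$ a.s., that is, $v-w\le\ell$ on $[a,b]$. Taking expectations gives $H\le\gamma$ on $[a,b]$, a contradiction.

**Step 3: apply Strassen's theorem.** By (A), $w=P_q$ for a random law $q$ with mean $X'$, and $\mathbb Eq\le_c\nu'$. As in Section 3, composing $q$ with a martingale kernel gives a random law $p'$ with mean $X'$, average $\nu'$, and $P_{p'}\ge w$. By (5) and Step 2,
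$$
\mathbb E(P_{p'}-w)=P_{\nu'}-\mathbb Ev+H\le2\Delta.
$$
The triangle inequality through $w$ and $v$ now gives
$$
\mathbb E\,|P_{p'}(t)-P_p(t)|\le2\Delta+\Delta+\Delta=4\Delta\qquad\text{for all }t.\tag{7}
$$

**Step 4: pass to distribution functions.** For $h>0$ let $F_p^h(t)=(P_p(t+h)-P_p(t))/h$. Then $F_p^h\ge F_p$, and $\int(F_p^h-F_p)\,dt=h/2$ by Fubini's theorem. The same holds for $p'$. By (7), $\mathbb E|F_p^h(t)-F_{p'}^h(t)|\le8\Delta/h$. Hence
$$
\mathbb E\int_{-R}^R|F_p-F_{p'}|\,dt\le\inf_{h>0}\Big(h+\frac{16R\Delta}{h}\Big)=8\sqrt{R\Delta}.
$$
The integral of $|F_p-F_{p'}|$ over $\{|t|>R\}$ is at most $\int(|y|-R)^+(p+p')(dy)$. Since $W_1(p,p')=\int|F_p-F_{p'}|\,dt$, we conclude that
$$
\mathbb E|X-X'|+\mathbb E\,W_1(p,p')\le\Delta+8\sqrt{R\Delta}+\int(|y|-R)^+(\nu+\nu')(dy).\tag{8}
$$
Set $\pi'=\mathbb E[\delta_{X'}\otimes p']\in\Pi_M(\mu',\nu')$. Coupling $p$ and $p'$ by their quantile functions shows that $W_1(\pi,\pi')$ is at most the left side of (8).

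If $\mu'=\mu$ or $\mu'$ has no atoms, the optimal $X$ can be chosen as a function of $X'$. We can then work on $\Omega=(\mathbb R,\mu')$ with $X'$ the identity. In that case $p'=\pi'_{X'}$, so the left side of (8) also bounds $\mathcal{AW}_1(\pi,\pi')$.

**Step 5: optimality.** Let $n\ge2$. Let $\mu$ be uniform on $\{1/n,2/n,\dots,1\}$, and let $\pi_x=\frac12(\delta_{x-1/n}+\delta_{x+1/n})$. The second marginal $\nu$ satisfies
$$
\nu-\mu=\tfrac1{2n}\big(\delta_0-\delta_{1/n}-\delta_1+\delta_{1+1/n}\big).
$$
Take $\mu'=\nu'=\mu$. All four laws are supported in $[0,2]$, and $\Delta=n^{-2}$. The only $\pi'\in\Pi_M(\mu,\mu)$ is concentrated on the diagonal. Since $|y-x|$ is 1-Lipschitz on $\mathbb R^2$,
$$
W_1(\pi,\pi')\ge\int|y-x|\,d\pi=\frac1n=\sqrt\Delta .\qquad∎
$$

*Remark.* The $\mathcal{AW}_1$ bound does need a condition on $\mu'$. Take $\mu=\frac12(\delta_{-\varepsilon}+\delta_\varepsilon)$, $\pi_{-\varepsilon}=\delta_{-\varepsilon}$ and $\pi_\varepsilon=\frac12(\delta_{\varepsilon-1}+\delta_{\varepsilon+1})$. With $\mu'=\delta_0$ and $\nu'=\nu$ we have $\Delta=\varepsilon$, but $\mathcal{AW}_1(\pi,\pi')\ge\frac12W_1(\pi_{-\varepsilon},\pi_\varepsilon)\ge\frac12$.
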